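\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}

\def\p{{\mathbb P}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\oc{{\mathcal O}}
\def\E{\mathcal E}
\def\B{\mathcal B}
\def\U{\mathcal U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{dfs}{Definitions}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{nota}{Notation}
\newtheorem{ex}{Example}

\begin{document}

\title{On morphisms from $\p^n$ to Grassmannians and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of any characteristic, we prove that a nonconstant
morphism from $\p^n$ to the Grassmannian $G(d,n)$, $0<d<n-1$, can exist only for $n=3$
or $n=5$. For $n\neq5$ this settles the cases left open by Tango in 1976. We also prove
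that $\p^n$, $n\geq2$, maps onto a smooth $n$-dimensional quadric if and only if $n$ is
odd and the characteristic is two.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G(d,n)$ be the Grassmannian of $d$-planes in $\p^n$. A theorem of Tango
\cite{tan1}, which is a basic tool in the study of uniform bundles, says that every
morphism $\p^m\to G(d,n)$ with $m>n$ is constant. In \cite{tan2} Tango took up the
extremal case $m=n$, $0<d<n-1$. This amounts to asking for the nontrivial bundles on
$\p^n$, of rank between $2$ and $n-1$, that are generated by $n+1$ sections. He excluded
them when $nd$ is even and $(n,d)\neq(5,2)$. He also found nonconstant morphisms
$\p^3\to G(1,3)$ and, in characteristic two, $\p^5\to G(2,5)$; the latter led to his
indecomposable rank-2 bundle on $\p^5$. The other cases with $n$ and $d$ both odd were
left open.

The first of these theorems has been extended to other homogeneous varieties (see
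\cite{no,mos,hll}). The extremal case of morphisms $G(l,n)\to G(d,n)$ was solved by
Occhetta and Tondelli \cite{ot}, provided that the source is not a projective space. Here
we deal with the projective space and prove that, in every characteristic, a nonconstant
morphism $\p^n\to G(d,n)$ with $0<d<n-1$ forces $n=3$ or $n=5$ (Theorem \ref{grass}). In
characteristic two the answer is complete. In the other characteristics the single
dimension $n=5$ remains undecided.

The examples with $n=5$ come from an inseparable morphism of $\p^5$ onto a smooth
quadric. By Lazarsfeld's solution of the Remmert--Van de Ven problem, no separable
morphism $\p^n\to Q^n$ is surjective for $n\geq 2$ (see \cite{laz} and
\cite[V.3]{kol}). We remove the separability hypothesis in odd characteristic (Theorem
\ref{quadric}). Together, the two theorems determine, for $n\neq3,5$, which flag
varieties of type $A$, $B$ or $C$ with Coxeter number $n+1$ receive a nonconstant
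morphism from $\p^n$ (Corollary \ref{flags}).

Section 1 collects the known facts that we need. Section 2 lists the morphisms that do
exist and proves three auxiliary results, the main one being a positivity property of
Segre classes. The classification is carried out in Section 3.

\section{Preliminaries}

\begin{nota}
The ground field $K$ is algebraically closed of characteristic $p\geq0$, and
$Q^n\subset\p^{n+1}$ is a smooth quadric. We always put $N=n+1$. Chern classes on a
projective space are regarded as integers, and $\p(\E)$ parametrizes rank one quotients
of $\E$.
\end{nota}

\begin{dfs}
For a finite sequence $x$ of complex numbers, $e_j(x)$ and $h_j(x)$ are its elementary
and complete symmetric functions, with $h_j=0$ for $j<0$. For $k,l\geq0$ we set
\[
T_{k,l}(x)=\det\bigl(h_{l-i+j}(x)\bigr)_{1\leq i,j\leq k}.
\]
The {\em Segre classes} $h_0(\E),\ldots,h_n(\E)$ of a bundle $\E$ on $\p^n$ are given by
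\[
\Bigl(\sum h_j(\E)z^j\Bigr)\Bigl(\sum (-1)^ic_i(\E)z^i\Bigr)\equiv1\pmod{z^{n+1}},
\]
and for $k+l-1\leq n$ we define $T_{k,l}(\E)$ by the same determinant.\\
If $\E$ has rank $a\leq n$, its {\em Chern roots} are the complex numbers
$x=(x_1,\ldots,x_a)$ with $e_i(x)=c_i(\E)$. Then $h_j(x)=h_j(\E)$ for $j\leq n$.
\end{dfs}

By the Jacobi--Trudi formula, $T_{k,l}$ is the Schur function of the rectangle with $k$
rows of length $l$ (see \cite[I.3]{mac}). In particular $T_{0,l}=T_{k,0}=1$,
$T_{k,1}=e_k$, and $T_{a,l}(x)=e_a(x)^l$ if $x$ has $a$ entries. The Desnanot--Jacobi
identity reads
\begin{equation}\label{dj}
T_{k,l}^2=T_{k,l-1}T_{k,l+1}+T_{k-1,l}T_{k+1,l}\qquad(k,l\geq1).
\end{equation}

If $\xi$ is the tautological class on $Y=\p(\E)$ and $H$ is the pull-back of the
hyperplane class of $\p^n$, then
\begin{equation}\label{segre}
H^i\cdot\xi^{\dim Y-i}=h_{n-i}(\E).
\end{equation}
A globally generated bundle has nonnegative Chern and Segre classes, and it is trivial if
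$c_1=0$.

\begin{thm}[Hard Lefschetz]\label{hl}
Let $Y$ be a smooth projective variety of dimension $D$, $\xi$ an ample class and
$\ell\neq p$ a prime. For $2i\leq D$ the form
$(\alpha,\beta)\mapsto\alpha\beta\xi^{D-2i}$ on $H^{2i}(Y,\qq_\ell)$ is nondegenerate.
\end{thm}
\begin{proof}
Combine \cite[Th\'eor\`eme 4.1.1]{del} with Poincar\'e duality.
\end{proof}

\begin{thm}[Hilbert--Waring]\label{waring}
For every $m\geq1$ there is $g$ such that each nonnegative integer is a sum of $g$
$m$-th powers of nonnegative integers.
\end{thm}
\begin{proof}
See \cite{hil}.
\end{proof}

For the rest of this section $p$ and $n\geq3$ are odd, and $R$ is the homogeneous
coordinate ring of $Q^n$. Modules are finitely generated and $\qq$-graded, so they are
finite sums of rational shifts of $\zz$-graded ones. The Hilbert series of $M$ is written
$H_M(t)$; thus $H_R=(1+t)/(1-t)^N$.

\begin{thm}\label{mcm}
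Up to shift, the only indecomposable graded maximal Cohen--Macaulay $R$-modules are $R$
and the spinor module $\Sigma$. The latter has $\nu=2^{N/2}$ generators, all of degree
$0$, and $H_\Sigma=\nu/(1-t)^N$.
\end{thm}
\begin{proof}
See \cite{beh}, or \cite[Section 1.3]{ach}.
\end{proof}

\begin{dfs}
For $M=\bigoplus R(-\alpha_i)\oplus\bigoplus\Sigma(-\beta_j)$ we put
$\phi_M=\sum t^{\alpha_i}$ and $\psi_M=\nu\sum t^{\beta_j}$. These are well defined by
the Krull--Schmidt theorem, and
\begin{equation}\label{hilb}
(1+t)\phi_M+\psi_M=(1-t)^NH_M.
\end{equation}
The {\em Frobenius push-forward} $F_*M$ is $M$ with $R$ acting through $p$-th powers,
graded by $(F_*M)_\alpha=M_{p\alpha}$. It is again maximal Cohen--Macaulay, and
$H_{F_*M}(t^p)=H_M(t)$. We define $A,B\in\qq[t]$ by
\[
A(t)=\psi_{F_*R}(t^p),\qquad B(t)=\nu^{-1}\psi_{F_*\Sigma}(t^p).
\]
\end{dfs}

Since $F_*(M(-\alpha))=(F_*M)(-\alpha/p)$, additivity gives
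\begin{equation}\label{push}
\psi_{F_*M}(t^p)=A\phi_M+B\psi_M.
\end{equation}

\begin{thm}[Langer, Achinger]\label{window}
Let $w=n(p-1)/2$. The exponents occurring in $A$ lie in $[w+1,w+p-1]$, and those
occurring in $B$ lie in $[w,w+p-1]$.
\end{thm}
\begin{proof}
This is the case $s=1$ of \cite[Theorem 2, (2) and (4)]{ach}, where the spinor bundle is
the sheaf associated with $\Sigma(-1)$. See also \cite{lan}.
\end{proof}

\section{Examples}

We begin with the morphisms that account for the exceptions in our statements. None of
these constructions is new.

\begin{ex}\label{null}
For $n$ odd, a symplectic form on $K^{n+1}$ gives a morphism $x\mapsto(x,x^\perp)$ from
$\p^n$ to the variety of point-hyperplane flags. For $n=3$, the twisted null correlation
bundle $\E=(x^\perp/x)(1)$ is globally generated, and $\xi$ maps $\p(\E)$ onto the
threefold of isotropic lines. Four general sections of $\xi$ have no common zero, so they
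generate $\E$. This gives a nonconstant morphism $\p^3\to G(1,3)$.
\end{ex}

\begin{ex}\label{two}
Let $p=2$ and $n=2m-1$. The formulas $y_0=\sum u_iv_i$, $y_i=u_i^2$, $y_i'=v_i^2$, where
$1\leq i\leq m$, define a finite morphism from $\p^n$ onto the smooth quadric
$y_0^2=\sum y_iy_i'$.
\end{ex}

\begin{ex}\label{five}
The complete flag variety of $G_2$ is a $\p^1$-bundle over $Q^5$ and over a second
fivefold. The ample generator on the second fivefold is globally generated, and pulls
back to the tautological class of a nontrivial rank-2 bundle on $Q^5$. As in Example
\ref{null}, six sections generate this bundle. If $p=2$, composition with Example
\ref{two} gives a nonconstant morphism from $\p^5$ to $G(1,5)\cong G(3,5)$. For $p=2$
there is also a nonconstant morphism $\p^5\to G(2,5)$ (see \cite{tan2}).
\end{ex}

\begin{rem}
The Whitney formula and the positivity of Chern classes do not suffice when $n$ and $d$
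are odd. For instance, the polynomial
\[
u(z)=1+7z+21z^2+49z^3+147z^4+343z^5+343z^6
\]
satisfies $u(-z)\cdot(1+7z^2)u(z)=1+7^7z^{14}$, so these conditions allow a morphism
$\p^{13}\to G(5,13)$.
\end{rem}

We shall therefore need the signs of the determinants $T_{k,l}$ for $k+l\leq N$,
although their degree $kl$ may be far larger than $n$. The link between Toeplitz minors
and the Hodge--Riemann relations is due to Macias Marques, McDaniel, Seceleanu and
Watanabe \cite{mmsw}. To cover all characteristics we use only Theorem \ref{hl}, in the
manner of Bloch and Gieseker \cite{bg}, together with a perturbation that turns a real
zero of the determinant into an actual vector bundle.

\begin{prop}\label{pos}
Let $\E$ be a globally generated bundle of rank $a\leq n$ on $\p^n$, with Chern roots
$x$. There is an integer $r$ such that the sequence of length $a+r$
\[
x(t)=(x_1+t,\ldots,x_a+t,t,\ldots,t)
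\]
satisfies $T_{k,l}(x(t))>0$ for all real $t>0$ and all $k,l\geq0$ with $k\leq a$ and
$k+l\leq N$.
\end{prop}
\begin{proof}
Put $r_0=n2^n$. Given $1\leq m\leq n$, an integer $s\geq0$ and a sign $\sigma$, we first
construct a bundle $\B(\sigma,s)$ on $\p^m$ such that $\B(\sigma,s)\otimes\oc(ms)$ is
globally generated and
\[
[\B(\sigma,s)]=r_0+\sigma s^m[\oc_{pt}]\quad\text{in }K_0(\p^m).
\]
Expand $\sigma s^m[\oc_{pt}]=\sigma(1-[\oc(-s)])^m$ as a sum of $2^m$ terms
$\pm[\oc(-is)]$, with $0\leq i\leq m$. For a positive term take $\oc(-is)$. For a
negative one take the cokernel of $(z_0^{is},\ldots,z_m^{is}):\oc(-is)\to\oc^{m+1}$,
which is a globally generated bundle of rank $m$. The direct sum of these bundles,
completed to rank $r_0$ by a trivial summand, is as required.

Choose $g$ so that Theorem \ref{waring} holds for every $m\leq n$, and let $r=gr_0$. We
argue by induction on $k$. There is nothing to prove if $k=0$ or $l=0$, so assume
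$k,l\geq1$ and put $m=k+l-1\leq n$. The polynomial $T_{k,l}(x(t))\in\zz[t]$ has leading
coefficient $T_{k,l}(1,\ldots,1)$, which is positive because $k\leq a+r$. Hence it is
enough to show that it has no positive root.

Suppose that $t_0>0$ is a root. By induction the function
\[
\varepsilon(t)=(-1)^k\,\frac{T_{k,l}(x(t))}{T_{k-1,l-1}(x(t))}
\]
is continuous for $t>0$, and it vanishes at $t_0$. Fix a rational $t>0$ so close to $t_0$
that the rational number $\varepsilon=\varepsilon(t)$ satisfies
$|\varepsilon|<(t/m)^m$. The entry $h_m$ occurs in the matrix of $T_{k,l}$ only in the
upper right corner, with cofactor $(-1)^{k+1}T_{k-1,l-1}$. So the determinant
$T_{k,l}(x(t))$ becomes zero when $\varepsilon$ is added to that entry.

Take an integer $M>0$ such that $Mt$ and $u=M^m\varepsilon/(m-1)!$ are integers, and
write $u=\sigma(s_1^m+\cdots+s_g^m)$ with $s_i\geq0$. The bound on $\varepsilon$ gives
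$ms_i<Mt$. Let $\mu:\p^m\to\p^n$ be a morphism with $\mu^*\oc(1)=\oc(M)$, and consider
the bundle of rank $a+r$
\[
\E'=\Bigl(\mu^*\E\oplus\bigoplus_{i=1}^g\B(\sigma,s_i)\Bigr)\otimes\oc(Mt).
\]
It is ample, since $\E'(-1)$ is globally generated. Its class in $K_0(\p^m)$ is
$[(\mu^*\E\oplus\oc^r)(Mt)]+u[\oc_{pt}]$, and the Segre polynomial of $\oc_{pt}$ is
$1+(m-1)!\,z^m$. Therefore
\[
h_j(\E')=M^jh_j(x(t))\quad(j<m),\qquad
h_m(\E')=M^m\bigl(h_m(x(t))+\varepsilon\bigr),
\]
and by homogeneity $T_{k,l}(\E')=0$.

On the other hand, since $k\leq m$ and $k\leq a+r$, we have $2k-2\leq\dim\p(\E')$, and
the classes $H^i\xi^{k-1-i}$, $0\leq i\leq k-1$, are a basis of
$H^{2k-2}(\p(\E'),\qq_\ell)$. By \eqref{segre}, the form of Theorem \ref{hl} has matrix
$(h_{m-i-j}(\E'))$ in this basis. Reversing the order of the columns, we see that its
determinant is $\pm T_{k,l}(\E')$. This contradicts Theorem \ref{hl}.
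\end{proof}

The next lemma is a form of Rietsch's description of the totally positive points of the
quantum cohomology of a Grassmannian \cite{rie}; the array in it is also known as the
positive solution of the restricted $Q$-system (see \cite{kns}). We include a direct
proof.

\begin{lem}\label{unique}
Let $a,b\geq1$ with $a+b=N$. Let $\tau_{k,l}$, for $0\leq k\leq a$ and $0\leq l\leq b$,
be positive real numbers that equal $1$ on the boundary of this rectangle and satisfy
\eqref{dj} in its interior. Then $\tau_{k,l}=T_{k,l}(x^\circ)$, where
\[
x^\circ=(\zeta^{a-1},\zeta^{a-3},\ldots,\zeta^{1-a}),\qquad\zeta=\exp(\pi\sqrt{-1}/N).
\]
\end{lem}
\begin{proof}
Weyl's character formula gives
\[
\tau^\circ_{k,l}:=T_{k,l}(x^\circ)=
\prod_{1\leq i\leq k<j\leq a}\frac{\sin\bigl((l+j-i)\pi/N\bigr)}{\sin\bigl((j-i)\pi/N\bigr)}.
\]
These numbers are positive on the rectangle, satisfy \eqref{dj}, and equal $1$ for
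$k=0$, $k=a$ and $l=0$. They also equal $1$ for $l=b$. Indeed the numerators are then
$\sin((a-j+i)\pi/N)$, and the involution $(i,j)\mapsto(k+1-i,a+k+1-j)$ replaces $j-i$ by
$a-j+i$.

Let $\lambda$ be the maximum of $\tau_{k,l}/\tau^\circ_{k,l}$. If it is attained at an
interior point $(k,l)$, then
\[
\tau_{k,l-1}\tau_{k,l+1}+\tau_{k-1,l}\tau_{k+1,l}=
\lambda^2\bigl(\tau^\circ_{k,l-1}\tau^\circ_{k,l+1}+\tau^\circ_{k-1,l}\tau^\circ_{k+1,l}\bigr),
\]
so it is attained at the four neighbours too. Hence it is attained on the boundary, and
$\lambda=1$. Thus $\tau\leq\tau^\circ$, and the opposite inequality follows by symmetry.
\end{proof}

The last auxiliary result concerns the polynomials $A$ and $B$ of Section 1.

\begin{lem}\label{expand}
Let $p$ and $n\geq3$ be odd, and put $\Pi=1+t+\cdots+t^{p-1}$. Then $1+t^p$ divides
$\Pi^N-B$, and
\[
(1+t)B-A=c\,t^w(1+t^p)
\]
for a rational number $c>1$.
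\end{lem}
\begin{proof}
Apply \eqref{hilb} to $F_*R$ and $F_*\Sigma$ and replace $t$ by $t^p$. We get
$A\equiv(1+t)\Pi^N$ and $B\equiv\Pi^N$ modulo $1+t^p$. So $(1+t)B-A$ is divisible by
$1+t^p$, and by Theorem \ref{window} its exponents lie in $[w,w+p]$. It is therefore
equal to $ct^w(1+t^p)$, where $c$ is the coefficient of $t^w$ in $B$.

The polynomial $t^{-w}B$ has degree less than $p$, so its constant term is its mean value
on the roots of $1+t^p$. These are $\omega_j=\exp(2i\theta_j)$, with $i=\sqrt{-1}$,
$\theta_j=(2j+1)\pi/2p$ and $0\leq j<p$. We have
\[
\Pi(\omega_j)=\frac{2}{1-\omega_j}=\frac{i\exp(-i\theta_j)}{\sin\theta_j},\qquad
\omega_j^{-w}\Pi(\omega_j)^N=\frac{(-1)^j\,i\exp(-i\theta_j)}{\sin^{n+1}\theta_j},
\]
where we used that $n$ is odd and $\exp(-ip\theta_j)=(-1)^{j+1}i$. Taking real parts,
\[
pc=\sum_{j=0}^{p-1}(-1)^js_j,\qquad s_j=(\sin\theta_j)^{-n}.
\]
Now $s_j=s_{p-1-j}$, and $s_j$ decreases for $0\leq j\leq(p-1)/2$. So $pc/2$ is an
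alternating sum of decreasing terms (the last one being halved), and $pc\geq2(s_0-s_1)$.
Since $\theta_0\leq\pi/6$ and $n\geq3$, we have
$s_1/s_0=(3-4\sin^2\theta_0)^{-n}\leq1/8$ and $s_0\geq(2p/\pi)^3$. Hence
$c\geq14p^2/\pi^3>1$.
\end{proof}

\section{Classification}

We start with Grassmannians. The statement is given in terms of Segre classes, so that it
applies to orthogonal Grassmannians as well.

\begin{thm}\label{grass}
Let $\E$ be a nontrivial globally generated bundle on $\p^n$ of rank $a$, with
$2\leq a\leq n-1$, such that $h_j(\E)=0$ for $n+1-a<j\leq n$. Then $n=3$ or $n=5$.

In particular, if $0<d<n-1$ and $n\neq3,5$, every morphism $\p^n\to G(d,n)$ is constant.
\end{thm}
\begin{proof}
Let $b=N-a\geq2$ and let $x$ be the Chern roots of $\E$. The product of $\prod(1-x_iz)$
and $\sum_{j\leq b}h_j(\E)z^j$ has degree at most $N$ and is congruent to $1$ modulo
$z^N$, so it equals
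\[
1+(-1)^ac_a(\E)h_b(\E)z^N.
\]
The first factor is not constant, because $c_1(\E)>0$. Hence $c_a(\E)$ and $h_b(\E)$ are
nonzero, and therefore positive. Define $\rho>0$ by $\rho^N=c_a(\E)h_b(\E)$. Every $x_i$
has modulus $\rho$, which gives $c_a(\E)=\rho^a$ and $h_b(\E)=\rho^b$.

For $0\leq k\leq a$ and $0\leq l\leq b$, put $\tau_{k,l}=T_{k,l}(x)/\rho^{kl}$. These
real numbers satisfy \eqref{dj}, and they equal $1$ for $k=0$, $k=a$ and $l=0$. The
matrix of $T_{k,b}(x)$ is triangular, because its entries above the diagonal are
$h_j(\E)$ with $b<j\leq b+k-1\leq n$. So $T_{k,b}(x)=\rho^{kb}$, that is, $\tau_{k,b}=1$.

Let $0<k<a$ and $t>0$. By Proposition \ref{pos} and \eqref{dj}, the sequence
$T_{k,l}(x(t))$, $0\leq l\leq b$, is positive and log-concave. Its first term is $1$, so
\[
T_{k,l}(x(t))\geq T_{k,b}(x(t))^{l/b}.
\]
As $h_j(x(0))=h_j(x)$, letting $t\to0$ gives $\tau_{k,l}\geq1$. We may thus apply Lemma
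\ref{unique}. For $l=1$ it says that $e_k(x)=\rho^ke_k(x^\circ)$ for all $k$, so after
reordering
\begin{equation}\label{roots}
x=\rho\,(\zeta^{a-1},\zeta^{a-3},\ldots,\zeta^{1-a}).
\end{equation}

The Chern classes are integers, so the $a^2$ ratios $x_i/x_j$, counted with multiplicity,
are permuted by $\operatorname{Gal}(\overline\qq/\qq)$. Let $\eta=\zeta^2$, a primitive
$N$-th root of unity. By \eqref{roots}, the multiplicity of $\eta^s$ among the ratios is
the cardinality of $I\cap(I+s)$, where $I=\{1,\ldots,a\}\subset\zz/N$. For $0<s<N$ this
is $a-\min(s,N-s,a,b)$, which equals $a-1$ only for $s=1$ and $s=N-1$. So the only
conjugates of $\eta$ are $\eta^{\pm1}$. Since $N\geq4$, we conclude that $N=4$ or $N=6$.

For the last assertion, let $\U\subset\oc^{n+1}$ be the pull-back of the universal
subbundle, which has rank $a=d+1$. The bundle $\E=\U^\vee$ is globally generated, it is
nontrivial if the morphism is not constant, and $h_j(\E)=c_j(\oc^{n+1}/\U)$ vanishes for
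$j>n+1-a$.
\end{proof}

\begin{rem}
By Examples \ref{null} and \ref{five}, in characteristic two a nonconstant morphism
$\p^n\to G(d,n)$, $0<d<n-1$, exists if and only if $n=3$ or $n=5$. For $p\neq2$ we do not
decide the cases $G(1,5)\cong G(3,5)$ and $G(2,5)$. By \eqref{roots}, the first would
give a rank-2 bundle on $\p^5$ with $c_1^2=3c_2>0$, which is necessarily indecomposable.
The next theorem shows that neither case can be obtained through $Q^5$.
\end{rem}

For quadrics we compare two decompositions of the Frobenius push-forward of a polynomial
ring over a subring. Such a comparison is used by Smith and Van den Bergh \cite{svdb} to
prove finiteness of the $F$-representation type. Theorem \ref{window} was used by Trivedi
\cite{tri} for the related purpose of computing Hilbert--Kunz density functions.

\begin{thm}\label{quadric}
Let $n\geq2$. There is a nonconstant morphism $\p^n\to Q^n$ if and only if $p=2$ and $n$
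is odd.
\end{thm}
\begin{proof}
Existence is Example \ref{two}. Conversely, a nonconstant morphism $f$ is finite and
surjective. If $n$ is even, $Q^n$ contains two disjoint linear spaces of dimension $n/2$.
Their preimages are disjoint and have dimension $n/2$, which is impossible in $\p^n$. The
case $p=0$ is excluded by \cite{laz}. So we assume that $n$ and $p$ are odd, and look for
a contradiction.

Let $f^*\oc(1)=\oc(\delta)$, and grade $S=K[z_0,\ldots,z_n]$ by $\deg z_i=1/\delta$. Then
$f$ is given by a finite extension of graded rings $R\subset S$, and $S$ is a maximal
Cohen--Macaulay $R$-module. Define two elements of $\qq[t^{1/\delta}]$ by
\[
\Phi=(1-t^{1/\delta})^N\phi_S,\qquad\Psi=(1-t^{1/\delta})^N\psi_S.
\]
Since $H_S=(1-t^{1/\delta})^{-N}$, formula \eqref{hilb} becomes
\begin{equation}\label{sum}
(1+t)\Phi+\Psi=(1-t)^N.
\end{equation}

\vskip .1truecm

{\bf i)} {\em All exponents in $\Phi$ and $\Psi$ are smaller than $N$.}
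Choose a basis $y_0,\ldots,y_{n+1}$ of $R_1$ such that $y_0,\ldots,y_n$ is a system of
parameters. The ring $S/(y_0,\ldots,y_n)$ is an Artinian complete intersection. Its socle
is its top graded piece, which has dimension one and degree $N-N/\delta$. The class of
$y_{n+1}$ is nonzero, by linear independence, so the ideal it generates contains the
socle. Hence the minimal generators of $S$ over $R$ have degree less than $N-N/\delta$.
The exponents of $\phi_S$ and $\psi_S$ are degrees of such generators, and the claim
follows.

\vskip .1truecm

{\bf ii)} {\em All exponents in $\Phi$ and $\Psi$ are integers.}
The $S$-module $F_*S$ is free on the monomials with all exponents less than $p$.
Restricting scalars to $R$, we obtain
\[
\psi_{F_*S}(t^p)=\Bigl(\frac{1-t^{p/\delta}}{1-t^{1/\delta}}\Bigr)^N\psi_S(t^p).
\]
Comparison with \eqref{push} gives $\Psi(t^p)=A\Phi+B\Psi$. We eliminate $\Psi$ by
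\eqref{sum} and use Lemma \ref{expand}:
\[
(1+t^p)\bigl(\Phi(t^p)-c\,t^w\Phi(t)\bigr)=(1-t)^N(\Pi^N-B).
\]
The right-hand side is divisible by $1+t^p$ in $\qq[t]$, so $\Phi(t^p)-ct^w\Phi(t)$ has
only integer exponents. Writing $\Phi=\sum\Phi_\alpha t^\alpha$, this means that
\[
\Phi_{(\alpha+w)/p}=c\,\Phi_\alpha\qquad\text{for every }\alpha\notin\zz.
\]
Choose $\alpha\notin\zz$ with $|\Phi_\alpha|$ maximal. As $(\alpha+w)/p\notin\zz$ and
$c>1$, we must have $\Phi_\alpha=0$. Thus $\Phi\in\qq[t]$, and $\Psi\in\qq[t]$ by
\eqref{sum}.

\vskip .1truecm

By i) and ii), $\Phi$ and $\Psi$ are polynomials in $t$ of degree less than $N$. By
definition they vanish to order at least $N$ at $t=1$. Therefore $\Phi=\Psi=0$, which
contradicts \eqref{sum}.
\end{proof}

In the next statement a flag consists of one or more nonempty proper linear subspaces, of
prescribed dimensions.

\begin{cor}\label{flags}
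Let $n\geq2$ and $n\neq3,5$.
\begin{enumerate}
\item[{\bf i)}] A variety $X$ of flags in $\p^n$ receives a nonconstant morphism from
$\p^n$ if and only if it is $G(0,n)$, $G(n-1,n)$ or, for $n$ odd, the variety of
point-hyperplane flags.
\item[{\bf ii)}] For $n$ odd, a variety $X$ of flags in $\p^n$, isotropic for a
symplectic form, receives one if and only if $X=\p^n$.
\item[{\bf iii)}] For $n$ odd, a variety $X$ of flags contained in $Q^n$ receives one if
and only if $X=Q^n$ and $p=2$.
\end{enumerate}
\end{cor}
\begin{proof}
Existence follows from Examples \ref{null} and \ref{two}. Consider a nonconstant morphism
$\p^n\to X$.

i) By Theorem \ref{grass}, only the point and the hyperplane of the flag can vary. One of
them does, and then it takes all possible values, so no member of the flag is constant.
If both occur, we get a subbundle $\oc(-\alpha)$ and a quotient $\oc(\beta)$ of
$\oc^{n+1}$, with $\alpha,\beta>0$, whose composition is zero. The middle cohomology is a
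bundle of rank $n-1$, so $(1-\alpha z)(1+\beta z)$ divides a polynomial $1-\kappa z^N$.
Hence $\alpha^N=(-\beta)^N$, and $n$ is odd.

ii) This follows from i), because no hyperplane is isotropic.

iii) Let $\U\subset\oc^{n+2}$ be the subbundle given by a member of the flag of positive
dimension. Its rank satisfies $2\leq a\leq(n+1)/2$. The bundle $\U^\perp/\U$ has odd
rank. It is self-dual if $p\neq2$, and if $p=2$ the radical of the polar form gives it a
nowhere vanishing section. In both cases its top Chern class is zero, and hence so is
that of $\oc^{n+2}/\U$. Therefore $h_j(\U^\vee)=c_j(\oc^{n+2}/\U)=0$ for $j>n+1-a$, and
this member is constant by Theorem \ref{grass}. So the flag contains a varying point.
This point covers $Q^n$, which leaves no room for a constant member. Thus $X=Q^n$, and
Theorem \ref{quadric} applies.
\end{proof}

We close by restating Theorem \ref{grass} for vector bundles.

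\begin{cor}
If $n\neq3,5$, a vector bundle on $\p^n$ generated by $n+1$ global sections is trivial, a
line bundle, or the pull-back of $T_{\p^n}(-1)$ by a finite endomorphism of $\p^n$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{ach} P. Achinger, \emph{Frobenius push-forwards on quadrics}, Comm. Algebra
\textbf{40} (2012), 2732--2748; arXiv:1005.0594.

\bibitem{bg} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an
ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem{beh} R.-O. Buchweitz, D. Eisenbud and J. Herzog, \emph{Cohen--Macaulay modules
on quadrics}, Lecture Notes in Math. 1273, Springer, 1987, 58--116.

\bibitem{del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES
\textbf{52} (1980), 137--252.

\bibitem{hil} D. Hilbert, \emph{Beweis f\"ur die Darstellbarkeit der ganzen Zahlen durch
eine feste Anzahl $n$-ter Potenzen}, Math. Ann. \textbf{67} (1909), 281--300.

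\bibitem{hll} H. Hu, C. Li and Z. Liu, \emph{Effective good divisibility of rational
homogeneous varieties}, Math. Z. \textbf{305} (2023).

\bibitem{kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{kns} A. Kuniba, T. Nakanishi and J. Suzuki, \emph{$T$-systems and $Y$-systems in
integrable systems}, J. Phys. A \textbf{44} (2011), 103001.

\bibitem{lan} A. Langer, \emph{$D$-affinity and Frobenius morphism on quadrics}, Int.
Math. Res. Not. (2008).

\bibitem{laz} R. Lazarsfeld, \emph{Some applications of the theory of positive vector
bundles}, Lecture Notes in Math. 1092, Springer, 1984, 29--61.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford Univ. Press, 1995.

\bibitem{mmsw} P. Macias Marques, C. McDaniel, A. Seceleanu and J. Watanabe, \emph{Higher
Lorentzian polynomials, higher Hessians, and the Hodge--Riemann relations for graded
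oriented Artinian Gorenstein algebras in codimension two}, arXiv:2208.05653.

\bibitem{mos} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, \emph{Maximal disjoint
Schubert cycles in rational homogeneous varieties}, Math. Nachr. \textbf{297} (2024).

\bibitem{no} A. Naldi and G. Occhetta, \emph{Morphisms between Grassmannians},
arXiv:2202.11411.

\bibitem{ot} G. Occhetta and E. Tondelli, \emph{Morphisms between Grassmannians, II},
Arch. Math. \textbf{122} (2024), 521--529.

\bibitem{rie} K. Rietsch, \emph{Quantum cohomology rings of Grassmannians and total
positivity}, Duke Math. J. \textbf{110} (2001), 523--553.

\bibitem{svdb} K. E. Smith and M. Van den Bergh, \emph{Simplicity of rings of
differential operators in prime characteristic}, Proc. London Math. Soc. \textbf{75}
(1997), 32--62.

\bibitem{tan1} H. Tango, \emph{On $(n-1)$-dimensional projective spaces contained in the
Grassmann variety $Gr(n,1)$}, J. Math. Kyoto Univ. \textbf{14} (1974), 415--460.

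\bibitem{tan2} H. Tango, \emph{On morphisms from projective space $\p^n$ to the Grassmann
variety $Gr(n,d)$}, J. Math. Kyoto Univ. \textbf{16} (1976), 201--207.

\bibitem{tri} V. Trivedi, \emph{The Hilbert--Kunz density functions of quadric
hypersurfaces}, arXiv:2109.11784.

\end{thebibliography}

\end{document}
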